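\documentclass[12pt,twoside]{article}
\title{Freeness of multi-Coxeter arrangements\\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\grad}{\operatorname{grad}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Yoshinaga's freeness theorem for multi-Coxeter
arrangements from textbook facts on reflection groups. K.~Saito's Hodge
decomposition is replaced by a dimension count, and the independence of
the basis is checked at a single point.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $W$ be a finite irreducible reflection group on an $\ell$-dimensional
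Euclidean space $V$, and let $\A$ be the set of its reflecting hyperplanes.
Write $S=\mathbb{R}[V]$, and let $\Der_V$ be the $S$-module of polynomial
vector fields. For $H\in\A$, choose $\alpha_H\in V^\ast$ of length one with
kernel $H$. A multiplicity $\tilde m:\A\to\mathbb{Z}_{\geq0}$ determines the
$S$-module
\[
\mathrm{D}(\A^{(\tilde m)}):=\{\delta\in\Der_V \mid
\delta\alpha_H\in\alpha_H^{\tilde m(H)}S\ \text{ for all }H\in\A\},
\]
and $\A^{(\tilde m)}$ is called free when this module is free \cite{zie}.
For a constant multiplicity $m$ the module is written $\mathrm{D}^m(\A)$.

H.~Terao \cite{ter-multi} showed that every $\mathrm{D}^m(\A)$ is free.
Our aim is a simpler proof of the following generalization, due to
M.~Yoshinaga.

\begin{Thm}\label{thm:main}{\normalfont\cite{yos}}
Let $\tilde m:\A\to\{0,1\}$ and $k\in\mathbb{Z}_{\geq0}$. If
$\A^{(\tilde m)}$ is free, then so is $\A^{(\tilde m+2k)}$.
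\end{Thm}

This follows from Theorem \ref{thm:bas}, which gives Yoshinaga's basis. It
also shows that the two modules are isomorphic whether or not they are free,
a strengthening due to Abe and Yoshinaga \cite{ay}.

The basis consists of covariant derivatives of one vector field
$\nabla_D^{-k}E$, where $D$ is the primitive derivation and $E$ is the Euler
field. The substance of the theorem is that this field exists and that its
derivatives are independent. In \cite{yos}, existence is quoted from
K.~Saito's Hodge decomposition \cite{sai-linear}, and independence is left
implicit. The treatments in \cite{ter-multi,at} rest on the nondegeneracy of
Saito's metric and on recursive matrix identities. Those in \cite{hmrs,arsy},
which also cover well-generated complex groups, use flat coordinates and an
explicit formula for the connection. For $W$-invariant multiplicities there
is a further approach through quasi-invariants and rational Cherednik
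algebras \cite{aefy}.

We use none of these tools. The field exists because $\nabla_D$ is injective
and, by the symmetry of the degrees of $W$, its source is in each degree at
least as large as its target (Lemma \ref{lem:inv}). Its derivatives are
independent because $D$ equals $E$ at an eigenvector of a Coxeter element
(Lemma \ref{lem:jac}).

To our knowledge these two arguments are new. The other ideas are borrowed,
although we prove all that we use beyond Theorem \ref{thm:class}. The field
$\nabla_D^{-k}E$, the form of the basis and the statement of Lemma
\ref{lem:ord} come from \cite{yos}. The statement of Lemma \ref{lem:inv}, and
the use of the Coxeter eigenvector to show that $D$ is transversal to the
discriminant, are Saito's \cite{sai-linear}. A comparison of Poincar\'e series
also occurs in \cite{at}, where it gives the Hodge decomposition after
freeness has been proved.

\section{Classical results on basic invariants}\label{sec:class}

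Fix orthonormal coordinates $x_1,\dots,x_\ell$ on $V$. Put $R:=S^W$ and
$Q:=\prod_{H\in\A}\alpha_H$. Let $c\in W$ be a Coxeter element and $h$ its
order. We quote only the following facts; see \cite[Ch.~V, \S\S5--6]{bou} or
\cite[3.5, 3.13, 3.16--3.19]{hum}.

\begin{Thm}\label{thm:class}
\begin{enumerate}
\item[{\rm(a)}] $R=\mathbb{R}[P_1,\dots,P_\ell]$ with $P_i$ homogeneous of
degrees $0<d_1\leq\dots\leq d_\ell$, and $\det(\partial P_j/\partial x_i)$ is
a nonzero constant multiple of $Q$.
\item[{\rm(b)}] $d_\ell=h$, and $d_i<h$ for $i<\ell$. Moreover $2|\A|=h\ell$,
and $d_i+d_{\ell+1-i}=h+2$ for all $i$.
\item[{\rm(c)}] There is $v\in V\otimes\mathbb{C}$ with $Q(v)\neq0$ and
$cv=\zeta v$, where $\zeta=e^{2\pi\sqrt{-1}/h}$.\hfill$\square$
\end{enumerate}
\end{Thm}

A rational vector field $\eta=\sum f_i\,\partial/\partial x_i$ has
\emph{degree} $n$ if all $f_i$ are homogeneous of degree $n$. Its covariant
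derivative along a rational vector field $\delta$ is
$\nabla_\delta\eta:=\sum(\delta f_i)\,\partial/\partial x_i$. Thus
\begin{equation}\label{eq:conn}
(\nabla_\delta\eta)\alpha=\delta(\eta\alpha)\qquad(\alpha\in V^\ast),
\end{equation}
and $\nabla_\delta\eta$ is $W$-invariant if $\delta$ and $\eta$ are.

By (a) there are unique rational vector fields
$\partial_i=\partial/\partial P_i$ with $\partial_iP_j=\delta_{ij}$, and every
rational vector field satisfies $\eta=\sum(\eta P_i)\partial_i$. In particular
the $\partial_i$ commute and are $W$-invariant. By Cramer's rule, $\partial_i$
has degree $1-d_i$ and coefficients in $Q^{-1}S$. We set
\[
D:=\partial_\ell,\qquad
E:=\sum_{i=1}^\ell x_i\frac{\partial}{\partial x_i}
=\sum_{i=1}^\ell d_iP_i\partial_i,\qquad
\Der_R:=\bigoplus_{i=1}^\ell R\,\partial_i\ \supset\ \Der_V^W .
\]

Since $P_i(v)=P_i(cv)=\zeta^{d_i}P_i(v)$, we have $P_i(v)=0$ for $i<\ell$.
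So $E=hP_\ell(v)D$ at the point $v$. As $E$ does not vanish there,
$P_\ell(v)\neq0$, and we rescale $v$ so that $hP_\ell(v)=1$. Euler's identity
now reads
\begin{equation}\label{eq:euler}
(Df)(v)=n\,f(v)\qquad\text{for $f\in S[Q^{-1}]$ homogeneous of degree $n$.}
\end{equation}

For a rational function $f$, let $\ord_Hf$ be the exponent of $\alpha_H$ in
$f$, with $\ord_H0=\infty$. The reflection $s_H$ negates $\alpha_H$ and fixes
$H$ pointwise. Hence, for $f\neq0$,
\begin{equation}\label{eq:parity}
\text{$\ord_Hf$ is even if $s_Hf=f$, and odd if $s_Hf=-f$.}
\end{equation}

\section{Construction of a basis}\label{sec:basis}

We first find how $D$ changes the order of vanishing along a hyperplane.

\begin{Lemma}\label{lem:ord}
For $\theta\in\Der_V^W$ and $H\in\A$,
\[
\ord_H\bigl((\nabla_D\theta)\alpha_H\bigr)=\ord_H(\theta\alpha_H)-2 .
\]
\end{Lemma}

\begin{pf}
Put $\alpha=\alpha_H$. For $g\in S$ and $n\geq1$ we have
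\begin{equation}\label{eq:leib}
D(\alpha^ng)=n\alpha^{n-1}g\,D\alpha+\alpha^nDg,
\qquad \ord_H(\alpha^nDg)\geq n-1 .
\end{equation}
We claim that $\ord_HD\alpha=-1$. Otherwise $\ord_HD\alpha\geq0$. Let
$\Delta\in R$ be the product of the $\alpha_{H'}^2$ over the $W$-orbit of $H$.
By (\ref{eq:leib}) with $n=2$, the polynomial $D\Delta\in R$ vanishes on $H$.
Being invariant, it vanishes on every $H'$ in the orbit, and so it is
divisible by $\Delta$, by (\ref{eq:parity}). Since $D$ lowers degrees,
$D\Delta=0$. This contradicts (\ref{eq:euler}), because $\Delta(v)\neq0$.

The lemma is trivial if $\theta\alpha=0$. Otherwise write
$\theta\alpha=\alpha^ng$ with $\alpha\nmid g$. Since $s_H$ negates
$\theta\alpha$, we have $n\geq1$. By the claim and (\ref{eq:leib}),
$(\nabla_D\theta)\alpha=D(\alpha^ng)$ has order $n-2$.
\end{pf}

The next lemma takes the place of the Hodge decomposition.

\begin{Lemma}\label{lem:inv}
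$\nabla_D:\Der_V^W\to\Der_R$ is an $\mathbb{R}$-linear bijection which lowers
degrees by $h$.
\end{Lemma}

\begin{pf}
For $\theta\in\Der_V^W$, the function $(\nabla_D\theta)P_i$ is an invariant
element of $Q^{-1}S$. By (\ref{eq:parity}) it has no simple pole along any
$H$, so it lies in $R$. Thus $\nabla_D$ maps the degree $n$ part
$(\Der_V^W)_n$ into $(\Der_R)_{n-h}$. It is injective by Lemma \ref{lem:ord},
since the $\alpha_H$ span $V^\ast$.

The gradients $\grad P_i\in\Der_V^W$ have degrees $d_i-1$, and they are
linearly independent over $S$ by Theorem \ref{thm:class}(a). Using
$d_i+d_{\ell+1-i}=h+2$, we get
\[
\dim(\Der_V^W)_n\ \geq\ \sum_{i=1}^\ell\dim R_{n+1-d_i}
\ =\ \sum_{j=1}^\ell\dim R_{n-h-1+d_j}\ =\ \dim(\Der_R)_{n-h}.
\]
So the injection is onto.
\end{pf}

As $\Der_V^W\subset\Der_R$, the inverse map can be iterated. For $k\geq0$ put
\[
E_k:=\nabla_D^{-k}E\in\Der_V^W .
\]
This field has degree $kh+1$. Since $E\alpha_H=\alpha_H$, Lemma \ref{lem:ord}
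gives
\begin{equation}\label{eq:contact}
\ord_H(E_k\alpha_H)=2k+1\qquad(H\in\A).
\end{equation}

\begin{Lemma}\label{lem:jac}
The Jacobian $\det\bigl(\partial(E_kx_j)/\partial x_i\bigr)$ is not zero.
\end{Lemma}

\begin{pf}
By the chain rule it is enough to show that
$J_k:=\det\bigl(\partial_i(E_kx_j)\bigr)$ is nonzero at $v$. This holds for
$J_0=\det(\partial P_j/\partial x_i)^{-1}$. For $k\geq1$ we have
$E_{k-1}x_j=D(E_kx_j)$, and $D$ commutes with $\partial_i$. So
(\ref{eq:euler}) yields
\[
\bigl(\partial_i(E_{k-1}x_j)\bigr)(v)=\bigl(D\partial_i(E_kx_j)\bigr)(v)
=(kh+1-d_i)\,\bigl(\partial_i(E_kx_j)\bigr)(v).
\]
Hence $J_{k-1}(v)=J_k(v)\prod_i(kh+1-d_i)$, and $J_k(v)\neq0$ by induction.
\end{pf}

\begin{Thm}\label{thm:bas}
For every $\tilde m:\A\to\{0,1\}$ and $k\geq0$, the map
$\Phi(\delta):=\nabla_\delta E_k$ is an isomorphism of $S$-modules
\[
\Phi:\mathrm{D}(\A^{(\tilde m)})\longrightarrow\mathrm{D}(\A^{(\tilde m+2k)})
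\]
which raises degrees by $kh$. In particular, it takes a basis of the first
module to a basis of the second.
\end{Thm}

\begin{pf}
The map $\Phi$ is $S$-linear on $\Der_V$ and raises degrees by $kh$. Let
$\alpha=\alpha_H$. By (\ref{eq:contact}), $E_k\alpha=\alpha^{2k+1}g$ with
$\alpha\nmid g$. For $\delta\in\Der_V$, (\ref{eq:conn}) gives
\[
\Phi(\delta)\alpha
=\alpha^{2k}\bigl((2k+1)\,g\,\delta\alpha+\alpha\,\delta g\bigr).
\]
So $\Phi(\delta)\in\mathrm{D}^{2k}(\A)$, and $\alpha^{2k+1}$ divides
$\Phi(\delta)\alpha$ exactly when $\alpha$ divides $\delta\alpha$. Thus
$\Phi(\delta)\in\mathrm{D}(\A^{(\tilde m+2k)})$ if and only if
$\delta\in\mathrm{D}(\A^{(\tilde m)})$.

It remains to show that $\Phi:\Der_V\to\mathrm{D}^{2k}(\A)$ is bijective. We
use the argument of the Saito--Ziegler criterion \cite{zie}. The coefficient
determinant of any $\ell$ elements of $\mathrm{D}^{2k}(\A)$ is divisible by
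$Q^{2k}$, as one sees by taking each $\alpha_H$ in turn as a coordinate. For
the fields $\Phi(\partial/\partial x_i)$, this determinant is nonzero by Lemma
\ref{lem:jac} and has degree $kh\ell=2k|\A|$. It is therefore a nonzero
constant multiple of $Q^{2k}$. By Cramer's rule, every element of
$\mathrm{D}^{2k}(\A)$ is a unique $S$-linear combination of the
$\Phi(\partial/\partial x_i)$.
\end{pf}

This completes the proof of Theorem \ref{thm:main}.

\section{Some consequences}\label{sec:cons}

Two theorems of Terao follow at once. The first identifies the Hodge
filtration with the filtration by order of contact.

\begin{Cor}{\normalfont\cite{ter-hodge}}
$\nabla_D^{-k}\Der_V^W=\mathrm{D}^{2k+1}(\A)^W$ for all $k\geq0$.
\end{Cor}

\begin{pf}
The case $k=0$ follows from (\ref{eq:parity}), and Lemma \ref{lem:ord} then
gives the inclusion $\subset$ for all $k$. Conversely, let $k\geq1$,
$\theta\in\mathrm{D}^{2k+1}(\A)^W$ and $\eta=\nabla_D\theta$. For $H\in\A$,
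Lemma \ref{lem:ord} gives $\ord_H(\eta\alpha_H)\geq2k-1$. If
$\beta\in V^\ast$ is orthogonal to $\alpha_H$, then $\eta\beta\in Q^{-1}S$ is
fixed by $s_H$, so it has no pole along $H$ by (\ref{eq:parity}). Hence $\eta$
is polynomial and lies in $\mathrm{D}^{2k-1}(\A)^W$. Induction on $k$ finishes
the proof.
\end{pf}

\begin{Cor}{\normalfont\cite{ter-multi}}
For $k\geq0$, the module $\mathrm{D}^{2k}(\A)$ has a basis of degrees
$kh,\dots,kh$, and $\mathrm{D}^{2k+1}(\A)$ has a basis of degrees
$kh+d_1-1,\dots,kh+d_\ell-1$.
\end{Cor}

\begin{pf}
The fields $\partial/\partial x_i$ are a basis of $\mathrm{D}^0(\A)$. The
fields $\grad P_i$ lie in $\mathrm{D}^1(\A)$ by (\ref{eq:parity}), and their
determinant is a nonzero constant multiple of $Q$. So they are a basis of
$\mathrm{D}^1(\A)$, by Cramer's rule as above. Now apply Theorem \ref{thm:bas}
with $\tilde m\equiv0$ and $\tilde m\equiv1$.
\end{pf}

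\end{document}
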